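# Phase transitions in the generalization behaviour of multilayer perceptrons with strong noise: exact solution at every student temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schottky and Krey used the replica method to study how two-layer networks with non-overlapping receptive fields learn from a noisy teacher. We solve this problem rigorously in the limit of strong output noise. The solution covers any Boolean output function, every student temperature $T_s\ge0$, and replica symmetry breaking of arbitrary order. For permutation-invariant machines with order index $n\ge3$, generalization sets in strictly later at every $T_s$ other than the teacher temperature $T_t$. For the two-unit parity machine the critical load is the same for all $T_s\le T_t$. For the simple perceptron we obtain the learning curve of the minimum-error student in closed form and show that no positive temperature improves it. At large loads the error is minimal for every architecture exactly when $T_s/T_t\le\sqrt{3/8}$.

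## 1 Introduction and overview

### 1.1 Introduction and basic definitions

Schottky and Krey [1] examined the influence of noise on tree-like networks. The $N=KM$ inputs of such a network form $K$ blocks $x_k\in\mathbb R^M$, with $K$ fixed. Given unit coupling vectors $w_1,\dots,w_K$, the output is
$$f_w(x)=B(\operatorname{sgn}w_1\!\cdot\! x_1,\dots,\operatorname{sgn}w_K\!\cdot\! x_K),$$
where $B:\{\pm1\}^K\to\{\pm1\}$ is not constant. We call $B$ *symmetric* if it is invariant under permutations of its arguments. The simple perceptron ($K=1$) and the committee and parity machines are symmetric.

A teacher $w^t$ labels $p=\alpha N$ independent standard Gaussian inputs $x^\mu$. Each label is flipped independently with probability $p_f$, which gives the observed labels $\sigma^\mu$. We write
$$\eta=1-2p_f=\tanh\frac1{2T_t}.$$
The student is drawn with density proportional to $e^{-E(w)/T_s}$ with respect to the uniform measure $\nu$, where $E(w)$ counts the training errors. At $T_s=0$ it is any minimizer of $E$. Its overlaps with the teacher are $r_k=w_k\cdot w_k^t$. Its generalization error $\epsilon$ is the probability that $f_w\ne f_{w^t}$ on a new input.

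If the order index $n$ of $B$ [2] is at least 2, the student merely guesses below a critical load. This is the *Aha effect* [1–3]. In [1] the transition was located for $T_s=T_t$, and it was argued that no other temperature brings it forward. At large $\alpha$, an optimal ratio $T_s/T_t\approx0.6$ was found within replica symmetry (RS). Replica symmetry breaking (RSB) was treated at one step and for $K=1$ only; see also [4,5]. This left two questions open. Where is the transition when $T_s\neq T_t$? And does the benefit of training with errors survive full RSB?

We answer both for strong noise, that is, in the limit
$$N\to\infty,\quad \alpha\to\infty,\quad \eta\sqrt\alpha\to\lambda\in(0,\infty),\quad \frac{\sqrt\alpha}{2T_s}\to b\in(0,\infty].\tag{1}$$
The rates are arbitrary, so $N\to\infty$ may be taken first. Here $\lambda^2$ is the effective load, and $\tau=\lambda/b$ is the limit of $T_s/T_t$. We do not solve the problem at fixed noise, and our inputs are Gaussian, whereas those of [1] are binary.

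At matched temperatures, rigorous formulas are known for one layer [6] and, under a technical assumption, for committee machines [7]. A variational formula for the one-layer random perceptron was proved recently [8]. The work closest to ours is that of Montanari and Zhou [9]. They relate single-index learning with many weak examples to a spiked spherical spin glass, and we use the same idea. Their theorems concern what message passing attains, and the global optimum is left as a replica prediction.

For pure spiked tensors, maximum likelihood attains the Bayes threshold [10]. We find the opposite for tree networks with $n\geq3$. Comparable reentrance has been proved for Ising $p$-spin models near the triple point [11]. Our main external tool is the Crisanti–Sommers formula for non-convex multi-species models [12,13].

### 1.2 Overview

* Section 2 determines the overlaps for every $B$ and every temperature (Theorem 1).
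* Section 3 treats identical noise levels, where RS is exact (Theorem 2).
* Section 4 varies the student temperature. It covers the position of the Aha effect (Theorem 3), the two-unit parity machine (Theorem 4), the simple perceptron (Theorem 5) and large training sets (Theorem 6).
* Section 5 discusses when training with noise helps, and Section 6 concludes.

Constants $C,c>0$ may change from line to line and never depend on $N$, $\alpha$ or $b$.

## 2 Basic theory

### 2.1 The Boolean function and the error probability

Let $\hat B(S)$, $S\subset\{1,\dots,K\}$, be the Fourier coefficients of $B$, and put $u(t)=\frac2\pi\arcsin t$. The outputs of two machines with overlaps $q_k=w_k\cdot w_k'$ have covariance
$$\xi(q)=\sum_{S\ne\emptyset}\hat B(S)^2\prod_{k\in S}u(q_k).$$
This is a power series with non-negative coefficients. With $v=\xi(\mathbf 1)$ we have
$$\epsilon=\tfrac12\,[v-\xi(r)],$$
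so guessing corresponds to $\epsilon=v/2$. The order index $n$ is the smallest $|S|\ge1$ with $\hat B(S)\neq0$.

In terms of the influences $I_k=\sum_{S\ni k}\hat B(S)^2$,
$$v-\xi(q)\le\sum_kI_k\,[1-u(q_k)].\tag{2}$$
For symmetric $B$ put $\xi_*(t)=\xi(t\mathbf 1)$. The arithmetic-geometric mean inequality gives
$$\xi(q)\le\xi(|q_1|,\dots,|q_K|)\le\frac1K\sum_k\xi_*(|q_k|).\tag{3}$$

### 2.2 The free energy

For $b<\infty$, a *path* is a nondecreasing map $q:[0,b]\to[0,1)$. It determines
$$m(t)=|\{y:q(y)\le t\}|,\qquad \chi(t)=\int_t^1m(s)\,ds,\qquad \Sigma(q)=\int_0^1\Big[\frac1{\chi(t)}-\frac1{b(1-t)}\Big]dt.$$
The last integrand is non-negative. Constant paths are RS. Taking the infimum over $K$-tuples of paths, define
$$\Phi_b(r)=\frac12\inf\Big\{\int_0^b[v-\xi(q(y))]\,dy+\frac1K\sum_k\Big[\Sigma(q_k)-\frac{r_k^2}{\chi_k(0)}\Big]\Big\}.\tag{4}$$
This function is concave and nonincreasing in $(r_1^2,\dots,r_K^2)$. We shall see that it converges on the open cube as $b\to\infty$, and that the limit extends continuously to $[-1,1]^K$. We call the extension $\Phi_\infty$.

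**Theorem 1.** *Let $B$ be arbitrary. In the limit (1), the distance from $r(w)$ to the set of maximizers of*
$$V(r)=\lambda\xi(r)+\Phi_b(r),\qquad r\in[-1,1]^K,$$
*tends to zero in probability.*

We use the following result ([12, Theorem 1.1] with [13, Theorem 2.3]), rewritten in the quantile variable $y/b$.

**(CS)** *Let $\tilde\xi$ be a polynomial with non-negative coefficients, convex or not. Let $G$ be a centred Gaussian field on the product of spheres with covariance $N\tilde\xi(q)$. Then $(Nb)^{-1}\mathbb E\ln\int e^{bG}d\nu$ converges to the right side of (4) with $r=0$ and with $\tilde\xi(\mathbf 1)-\tilde\xi(q)$ in place of $v-\xi(q)$.*

### 2.3 Proof of Theorem 1

For a closed box $Q\subset[-1,1]^K$ with non-empty interior, put
$$F_b(H,Q)=\frac1{Nb}\ln\int_{r(w)\in Q}e^{bH(w)}d\nu(w).$$

**Step 1: a Gaussian model.** Let $G$ be a centred Gaussian field with covariance $N\xi(q)$. By Gaussian interpolation, changing a covariance by at most $N\delta$ changes $\mathbb EF_b$ by at most $b\delta$. Hence (CS) extends to series with summable non-negative coefficients.

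Write $w_k=r_kw_k^t+\sqrt{1-r_k^2}\,w_k^\perp$. Under $\nu$, the vectors $w_k^\perp$ are uniform and independent of $r$, and $r_k$ has density proportional to $(1-r_k^2)^{(M-3)/2}$. On the *band* of fixed $r$, the overlaps are $r_k^2+(1-r_k^2)q_k^\perp$. Apply (CS) to $w^\perp$ and make this affine change of variables. The band then has limiting free energy
$$P_b(r)=\frac12\inf_{q_k\ge r_k^2}\Big\{\int_0^b[v-\xi(q)]\,dy+\frac1K\sum_k\int_{r_k^2}^1\Big[\frac1{\chi_k}-\frac1{b(1-t)}\Big]dt\Big\}.\tag{5}$$
By interpolation, $P_b$ is continuous on the closed cube.

Since $\chi_k$ is nonincreasing,
$$\Sigma(q_k)-\frac{r_k^2}{\chi_k(0)}\ge\frac{\ln(1-r_k^2)}b+\int_{r_k^2}^1\Big[\frac1{\chi_k}-\frac1{b(1-t)}\Big]dt,$$
with equality if $q_k\ge r_k^2$. Replacing $q_k$ by $\max(q_k,r_k^2)$ leaves the right side unchanged and does not increase $v-\xi(q)$. So the infimum in (4) may be restricted to $q_k\ge r_k^2$, and
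$$\Phi_b(r)=P_b(r)+\frac1{2Kb}\sum_k\ln(1-r_k^2).\tag{6}$$

Now cut $Q$ into small boxes. On each of them, interpolation lets us replace $r$ by a fixed value, and Gaussian concentration lets us maximize over the boxes. This yields
$$F_b(N\lambda\xi(r)+G,\,Q)\to\max_QV\tag{7}$$
in mean and in probability. The same argument applies to any continuous mean and any series with summable non-negative coefficients.

Let $d(w,w')$ be the largest of the angles between $w_k$ and $w'_k$. By (2), $\mathbb E[G(w)-G(w')]^2\le CN\,d(w,w')$. A ball of radius $\theta$ is covered by $(C\theta/\delta)^N$ balls of radius $\delta\le\theta$. Dudley's entropy bound therefore gives
$$0\le P_b(r)\le C\sqrt\theta,\qquad \theta=\max_k\arccos|r_k|.\tag{8}$$
It also bounds the expected oscillation of $G$ at scale $\delta$ by $CN\sqrt{\delta\ln(1/\delta)}$. A $\delta$-ball in a band has relative measure at least $(c\delta)^N$. Hence, for $b'>b$,
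$$0\le P_{b'}-P_b\le C\sqrt{\delta\ln(1/\delta)}+Cb^{-1}\ln(1/\delta).$$
So $P_b$ converges uniformly to a continuous limit, which by (6) is $\Phi_\infty$.

**Step 2: finite $b$.** The Gibbs weight is proportional to $e^{b_NH}$, where $b_N=\sqrt\alpha/(2T_s)$ and
$$H(w)=\alpha^{-1/2}\sum_\mu\sigma^\mu\,[f_w(x^\mu)-\hat B(\emptyset)].$$
The field $H$ has mean $N\eta\sqrt\alpha\,\xi(r)$ and covariance $N[\xi(q)-\eta^2\xi(r)\xi(r')]$.

Following Lindeberg's method [14], replace the centred summands one at a time by Gaussian fields with the same covariance $R$. Let $X$ be a summand of either kind, and let $\pi$ be the Gibbs measure formed from all the other terms. For $0\le s\le1$,
$$\mathbb E_X\ln\int e^{sX}d\pi=\frac{s^2}2\Big[\int R(w,w)\,d\pi-\iint R\,d\pi\,d\pi\Big]+O(s^3).$$
The remainder is uniform in $\pi$. Indeed, the third derivative in $s$ is at most
$$8\,\mathbb E\Big[\int|X|^3e^{sX}d\pi\int e^{-sX}d\pi\Big]\le C$$
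in absolute value, by Jensen's and the Cauchy–Schwarz inequalities.

With $s=b_N/\sqrt\alpha$, the $p$ replacements change $\mathbb EF_{b_N}$ by $O(b_N^2/\sqrt\alpha)$. Adding $\sqrt N\eta\,\xi(r)Z$, with $Z$ an independent standard Gaussian, restores the covariance $N\xi(q)$ at a cost $O(N^{-1/2})$. One example changes $F_{b_N}(H,Q)$ by at most $4/(N\sqrt\alpha)$, so its variance is $O(1/N)$.

Thus $F_{b_N}(H,Q)\to\max_QV$ in probability. Every box containing no maximizer has exponentially small Gibbs weight, which proves the theorem for $b<\infty$.

**Step 3: $b=\infty$.** Any $j\ge M$ inputs admit at most $(ej/M)^N$ labellings by the $f_w$. This class therefore has VC dimension $O(N)$. By [15, Theorem 2.6.4], the functions $\sigma(f_w-f_{w'})$ have $L^2$ covering numbers at most $(C/s)^D$ at radius $s$, for every probability measure, with $D=O(N)$.

For a bounded class with these covering numbers and variances at most $C\delta$, [16, Proposition 2.1] bounds the expected supremum of the centred sum of $p$ terms by
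$$C\big[\sqrt{pD\delta\ln(1/\delta)}+D\ln(1/\delta)\big].$$
The variance condition holds when $d(w,w')\le\delta$. Including the mean, we obtain
$$\frac1N\,\mathbb E\sup_{d(w,w')\le\delta}|H(w)-H(w')|\le C\sqrt{\delta\ln(1/\delta)}+C\alpha^{-1/2}\ln(1/\delta)+C\lambda\delta .$$

Let $Q^\delta$ be the box $Q$ enlarged by $\delta$. For any finite $b'$, the quantity $N^{-1}\max_{r(w)\in Q}H$ is at least $F_{b'}(H,Q)$. It exceeds $F_{b'}(H,Q^\delta)$ by at most the oscillation above plus $C\ln(1/\delta)/b'$. Apply Step 2, then let $b'\to\infty$ and $\delta\to0$. This gives $N^{-1}\max_{r(w)\in Q}H\to\max_QV$.

The same comparison with $b'=b_N\to\infty$ shows that a Gibbs sample has $H\ge\max H-o(N)$ with high probability. A minimizer of $E$ maximizes $H$. In both cases $r(w)$ must approach the maximizers of $V$. ∎

**Remark.** Input noise of variance $\gamma$ on the teacher's local fields replaces $\xi(r)$ in the mean of $H$ by $\xi(\sqrt\zeta\,r)$, where $\zeta=1/(1+\gamma)$. For an error-counting student the proof is unchanged, with $\lambda\xi(r)$ replaced by the uniform limit of $\eta\sqrt\alpha\,\xi(\sqrt\zeta\,r)$. So the rescalings $\alpha\eta^2$ and $\alpha\zeta^n$ of [1] are exact at strong noise, including at first-order transitions.

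### 2.4 Reduction to a single path

Let $B$ be symmetric, and let $\varphi_b(r)$ be (4) for $K=1$ with $\xi_*$ in place of $\xi$. Choosing equal paths gives
$$\Phi_b(r)\le\varphi_b(\rho),\qquad \rho^2=|r|^2/K.\tag{9}$$
By (3), equality holds when all $r_k$ are equal. This is the balanced reduction of [17,12]. For a single path $q\ge r^2$, put
$$\Gamma(t)=\xi_*'(t)-\int_{r^2}^t\frac{ds}{\chi(s)^2},\qquad g(t)=\int_{r^2}^t\Gamma(s)\,ds.$$

**Lemma 1.** *Let $b<\infty$. An optimal path for $\varphi_b(r)$ exists. A path $q\ge r^2$ is optimal if and only if $g$ is maximal on the support of $dm$. For $n\ge2$, the optimal path at $r=0$ satisfies*
$$\xi_*(t)\le\int_0^t\frac{t-s}{\chi(s)^2}\,ds,\ \text{ with equality on the support of } dm,\tag{10}$$
$$\chi(0)\le C_0,\qquad \chi(0)^2\,\xi_*''(0)\le1,\tag{11}$$
*where $C_0$ is independent of $b$.*

*Proof.* The criterion is Talagrand's [18]. We check it because $\xi_*'(1)=\infty$ here. The functional in (5) is convex in $m$, with first variation $\frac12\int\Gamma\,\delta m\,dt=-\frac12\int g\,d(\delta m)$. This gives the criterion.

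Since $\chi\le b(1-t)$ and $\xi_*'=O((1-t)^{-1/2})$, we have $\Gamma<0$ on an interval $[T,1)$ that does not depend on the path. Truncating a path at $T$ therefore does not increase the functional. Compactness then gives existence.

Now let $r=0$, and suppose that the support starts at $t_0>0$. Then $\Gamma(t_0)=0$, and $\Gamma(t)/t=\xi_*'(t)/t-\chi(0)^{-2}$ increases strictly on $(0,t_0]$. So $g(t_0)<g(0)$, a contradiction. Hence $\max g=g(0)=0$, which is (10).

Letting $t\to0$ in (10) gives the second bound in (11). Finally, $\xi_*(t)\le vt$, so by (8)
$$v\chi(0)=v\int_0^b(1-q)\,dy\le2P_b(0)\le C.\qquad ∎$$

For $n\geq2$, inserting this path in (4) gives
$$\Phi_b(r)\le\Phi_b(0)-\frac{|r|^2}{2K\chi(0)}.\tag{12}$$

## 3 Teacher and student with identical noise levels

Let $B$ be symmetric, and put
$$\ell(t)=-\ln(1-t)-t,\qquad \lambda_B^2=\inf_{0<t<1}\frac{\ell(t)}{\xi_*(t)}.$$
Then $\lambda_B>0$ exactly when $n\ge2$. The next theorem is the strong-noise form of the RS theory of [1]. Formulas of this kind are familiar from spiked tensors [19], and we need this one as a benchmark.

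**Theorem 2.** *For $b=\lambda$,*
$$\lambda\max V=\tfrac12\lambda^2v+\tfrac12\max_{0\le t<1}\,[\lambda^2\xi_*(t)-\ell(t)].$$
*If the last maximum is attained only at $t_*$, then $\epsilon\to\frac12[v-\xi_*(t_*)]$.*

*Proof.* Insert the constant paths $q_k\equiv|r_k|$ in (4) and use (3). This gives
$$\lambda V(r)\le\tfrac12\lambda^2v+\frac1{2K}\sum_k[\lambda^2\xi_*(|r_k|)-\ell(|r_k|)].$$

Conversely, let $t_*$ be a maximizer of the bracket, and take $r=t_*$ and $q\equiv t_*$ in Lemma 1. The function $\lambda^2\int_{r^2}^t\chi^{-2}$ equals $\ell'(t)$ for $t\ge t_*$. For $t\le t_*$ it equals the tangent to the convex function $\ell'$ at $t_*$, so it is at most $\ell'(t)$. In both cases
$$g(t)-g(t_*)\le\big[\xi_*-\ell/\lambda^2\big]_{t_*}^{t}\le0 .$$
The constant path is thus optimal, and the upper bound is attained at $t_*\mathbf 1$.

If $t_*$ is unique, equality in the upper bound forces $|r_k|=t_*$ and $\xi(r)=\xi_*(t_*)$. ∎

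Up to $\lambda_B$, the signal cannot raise the free energy even for a student who reweights the monomials of $\xi=\sum_j\xi_jq^j$, where $j$ runs over multi-indices. This fact drives Section 4.1.

**Lemma 2.** *Let $n\ge2$ and $b<\infty$. For real numbers $c_j$, finitely many of them nonzero, put $\xi^{(i)}=\sum_j(1+c_j)^i\xi_jq^j$. Let $\Phi_b^{(2)}$ be (4) for the covariance $\xi^{(2)}$. Then, for all $r$,*
$$\lambda_B\,\xi^{(1)}(r)+\Phi^{(2)}_b(r)\le\Phi^{(2)}_b(0).$$

*Proof.* Draw $w^t$ from $\nu$. Let $\mathbb P_\lambda$ be the law of the tensors $W_j+\lambda\sqrt{N\xi_j}\,(w^t)^{\otimes j}$, where the $W_j$ have independent standard Gaussian entries. Let $Y_j(w)$ be the scalar product of the $j$-th tensor with $\sqrt{N\xi_j}\,w^{\otimes j}$.

Then $Y=\sum_jY_j$ is the Gaussian model of Step 1, and
$$\frac{d\mathbb P_\lambda}{d\mathbb P_0}=\int e^{\lambda Y(w)-N\lambda^2v/2}\,d\nu(w).$$
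At $\lambda=\lambda_B$, (7) and Theorem 2 show that the relative entropy $\mathcal D=\mathbb E_\lambda\ln(d\mathbb P_\lambda/d\mathbb P_0)$ is $o(N)$.

Consider $F=F_b\big(\sum_j(1+c_j)Y_j,[-1,1]^K\big)$. Under $\mathbb P_0$ it is sub-Gaussian with variance parameter $O(1/N)$. The entropy inequality therefore gives
$$\mathbb E_{\lambda_B}F-\mathbb E_0F\le C\sqrt{\mathcal D/N}\to0.$$
By (7), the two expectations tend to $\max_r[\lambda_B\xi^{(1)}+\Phi_b^{(2)}]$ and $\Phi_b^{(2)}(0)$. ∎

## 4 Varying the noise level of the student

### 4.1 The position of the Aha effect

Fix $\tau\ge0$ and set $b=\lambda/\tau$. The critical load $a_c(\tau)$ is the infimum of those $\lambda^2$ for which $V$ has a maximizer $r\ne0$. Below it, $\epsilon\to v/2$.

We say that the student *generalizes* if $\max V>V(0)$. Since $\Phi_b\le\Phi_b(0)$, every maximizer then has $\xi(r)>0$, so $\epsilon$ stays below $v/2$ by a fixed amount.

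**Theorem 3.** *Let $B$ be symmetric.*

* *(a) If $n=1$, the student generalizes for all $\lambda>0$ and all $\tau\ge0$.*
* *(b) If $n\ge2$, then $a_c(\tau)\ge a_c(1)=\lambda_B^2>0$ for all $\tau\geq0$. At $\tau=1$ the student generalizes for every $\lambda>\lambda_B$.*
* *(c) If $n\ge3$, or more generally if $n\ge2$ and $\lambda_B^2\xi_*''(0)<1$, then*
$$a_c(\tau)>a_c(1)\quad\text{for every }\tau\ne1,\text{ including }\tau=0.$$

The hypothesis of (c) makes the matched transition first order. The key step is the following lemma, in which $m_b$ belongs to the optimal path at $r=0$. Perturbing the coefficients of a mixture to probe overlaps is a standard device; here we combine it with Lemma 2.

**Lemma 3.** *Let $n\ge2$. Suppose that there are $\delta\in(0,1)$ and $c_1>0$ with $m_b(\delta)\le\lambda_B-c_1$ for all $b$ in a set $\mathcal B\subset(0,\infty)$. Then for each $\rho>0$,*
$$\sup_{b\in\mathcal B,\ |r|\ge\rho}\ [\lambda_B\xi(r)+\Phi_b(r)-\Phi_b(0)]<0 .$$

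*Proof.* By (3) we may assume $r\ge0$. If $\lambda_B\xi(r)\le\rho^2/(4KC_0)$, the claim follows from (11) and (12). Otherwise there is a non-empty $S$ with $\hat B(S)\ne0$ and $r_k\ge\rho'$ for all $k\in S$, where $\rho'>0$ depends only on $\rho$ and $B$.

Put
$$\psi(t)=\frac{\int_0^t(1-z^2)^L\,dz}{\int_0^1(1-z^2)^L\,dz},\qquad h(q)=\prod_{k\in S}\psi(q_k).$$
The polynomial $\psi$ is odd, and it is increasing and concave on $[0,1]$. Moreover $\psi(1)=1$, and $\psi(t)\to1$ as $L\to\infty$ for each $t>0$.

Every monomial of $h$ occurs in $\xi$ with a positive coefficient, so $h=\sum_ja_j\xi_jq^j$ for suitable $a_j$. Apply Lemma 2 with $c_j=sa_j$, where $s>0$. Then
$$\xi^{(1)}=\xi+sh,\qquad \xi^{(2)}=\xi+2sh+s^2\tilde h,\qquad \tilde h=\sum_ja_j^2\xi_jq^j.$$

Both $h$ and $\tilde h$ are maximal on $[0,1]^K$ at $\mathbf 1$. By (4), therefore, $\Phi_b^{(2)}(r)\ge\Phi_b(r)$. On the other hand, using the optimal path at $r=0$ as a trial path gives
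$$\Phi_b^{(2)}(0)\le\Phi_b(0)+s\int_0^b\big[1-\psi(q(y))^{|S|}\big]dy+C_Ls^2 .$$
The last term is uniform in $b$ because $\int_0^b(1-q)\,dy\le C_0$.

By concavity, $1-\psi(t)\le[1-\psi(\delta)](1-t)/(1-\delta)$ for $t\ge\delta$. So the integral is at most
$$m_b(\delta)+KC_0\,\frac{1-\psi(\delta)}{1-\delta}.$$
Choose $L$ so large that this is at most $\lambda_B-c_1/2$ and that $\lambda_B\psi(\rho')^K\ge\lambda_B-c_1/4$. Lemma 2 now yields
$$\lambda_B\xi(r)+\Phi_b(r)-\Phi_b(0)\le-sc_1/4+C_Ls^2.$$
This is negative for small $s$. ∎

*Proof of Theorem 3.* (a) Concavity in $r^2$ gives $\varphi_b(r)\ge\varphi_b(0)-C_b r^2$ for small $r$, while $\xi_*(r)\ge cr$.

(b) Lemma 2 with $c_j=0$ gives $\lambda_B\xi+\Phi_b\le\Phi_b(0)$. This persists for $b=\infty$. Together with (11) and (12), it makes $0$ the only maximizer when $\lambda<\lambda_B$. For $\tau=1$ and $\lambda>\lambda_B$, Theorem 2 gives $\max V>\lambda v/2$, while the path $q\equiv0$ gives $V(0)\le\lambda v/2$.

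(c) The hypothesis of Lemma 3 holds for $\mathcal B=(0,b_1]$ whenever $b_1<\lambda_B$, since $m_b\le b$. We claim that it also holds for $\mathcal B=[b_1,\infty)$ whenever $b_1>\lambda_B$.

Suppose not. Then there are $b_i\ge b_1$ and $\delta_i\to0$ with $\liminf m_{b_i}(\delta_i)\ge\lambda_B$. By (11), a subsequence of the corresponding functions $\chi_i$ converges pointwise to some $\chi$. Since each $m_{b_i}$ is nondecreasing, $\chi(t)-\lambda_B(1-t)$ is non-negative and nonincreasing on $(0,1)$.

The ratio $\ell/\xi_*$ tends to $1/\xi_*''(0)>\lambda_B^2$ at $0$ and to infinity at $1$. Its infimum is therefore attained at some $t_c\in(0,1)$. Passing to the limit in (10) by bounded convergence gives
$$\int_0^{t_c}\frac{t_c-s}{\lambda_B^2(1-s)^2}\,ds=\frac{\ell(t_c)}{\lambda_B^2}=\xi_*(t_c)\le\int_0^{t_c}\frac{t_c-s}{\chi(s)^2}\,ds .$$
This forces $\chi(t)=\lambda_B(1-t)$ on $(0,t_c)$, and hence on all of $(0,1)$.

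Choose $t_1<1$ with $\ell(t_1)>\lambda_B^2v$. For large $i$, the right side of (10) exceeds $v$ for all $t\ge t_1$, so the support lies below $t_1$. Then $\chi_i(t_1)=b_i(1-t_1)\ge b_1(1-t_1)$. This contradicts $\chi(t_1)=\lambda_B(1-t_1)$ and proves the claim.

It remains to treat small $r$. By (3) and (12),
$$V(r)-V(0)\le\frac{|r|^2}{2K}\Big[\lambda\xi_*''(0)+O(|r|)-\frac1{\chi(0)}\Big].$$
By (11),
$$1/\chi(0)\ge\max\{1/C_0,\ \xi_*''(0)^{1/2}\}>\lambda_B\xi_*''(0).$$
So there is $\rho>0$ such that $V(r)-V(0)\le-c|r|^2$ for $|r|\le\rho$, for all $\lambda$ near $\lambda_B$ and all $b$.

For $\tau\ne1$ and $\lambda$ near $\lambda_B$, the value $b=\lambda/\tau$ lies in one of the two sets $\mathcal B$ above, or equals $\infty$. The latter case follows by letting $b\to\infty$ in the uniform bounds. Lemma 3 then gives $V(r)-V(0)\le-c+(\lambda-\lambda_B)v$ for $|r|\ge\rho$. Hence $0$ remains the only maximizer for $\lambda$ slightly above $\lambda_B$. ∎

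### 4.2 Explicit solution with full replica symmetry breaking

We now consider $\xi_*=Au$ with $A>0$, which includes the perceptron, and $\xi_*=u^2$, which is the two-unit parity machine. Put
$$z=\xi_*'/\xi_*'',\qquad \chi_0=(\xi_*'')^{-1/2}.$$
The function $t-z(t)$ has derivative $\xi_*'\xi_*'''/(\xi_*'')^2>0$. So for $0\le r<1$ we may define $q_0(r)$ by
$$q_0-z(q_0)=r^2.$$
For the perceptron this reads $r^2=2q_0-1/q_0$, so that $q_0\ge1/\sqrt2$.

Solutions that follow the curve $\chi_0$ are well known for spherical spin glasses [18,20]. The special feature of these two machines is that they always suffice.

**Lemma 4.** *The optimal path for $\varphi_b(r)$ has one of two forms.*

* *(F) If $b(1-q_0)\ge\chi_0(q_0)$, it fills the interval $[q_0,q_1]$, where $\chi_0(q_1)=b(1-q_1)$, and $\chi=\chi_0$ on that interval. We then put $q=q_0$.*
* *(RS) Otherwise it is constant. Its value $q$ is the largest zero in $[r^2,q_0]$ of*
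$$J(t)=b^2(1-t)^2\xi_*'(t)-(t-r^2).$$

*In both cases, for $r>0$, the number $\bar\chi=\chi(0)$ satisfies $\bar\chi^2=(q-r^2)/\xi_*'(q)$. Moreover $\varphi_b'(r)=-r/\bar\chi$ almost everywhere. For $b=\infty$ these formulas hold with case (F).*

*Proof.* We first show that $\chi_0$ is concave on $[q_0,1)$. For both machines, $(1-t^2)\xi_*''=t\xi_*'+\text{const}$, with a non-negative constant. Differentiating gives
$$(1-t^2)\xi_*'''=3t\xi_*''+\xi_*',\qquad (1-t^2)\xi_*''''=5t\xi_*'''+4\xi_*''.$$
The concavity condition $2\xi_*''\xi_*''''\ge3(\xi_*''')^2$ therefore becomes
$$8-5t^2-8tz-3z^2\ge0 .$$

For $t^2\ge\frac12$, the differential equation gives $z\le(1-t^2)/t\le t$. The left side is then at least $3t^2-3z^2\ge0$. The range $t^2<\frac12$ is needed only for the parity machine. There $z\le t$, because $\xi_*'$ is convex and vanishes at $0$, so the left side is at least $8-16t^2\ge0$.

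Since $\chi_0(1)=0$, it follows that $\chi_0(t)/(1-t)$ is nondecreasing on $[q_0,1)$. It tends to infinity as $t\to1$.

In case (F), let $\chi$ be constant up to $q_0$, equal to $\chi_0$ on $[q_0,q_1]$, and equal to $b(1-t)$ afterwards. This function is concave, so it comes from a path. We have $\Gamma(q_0)=0$ by the definition of $q_0$. Also $\Gamma'=\xi_*''-\chi^{-2}\le0$, with equality on $[q_0,q_1]$. Lemma 1 applies.

In case (RS), $J(r^2)\ge0\ge J(q_0)$, so $q$ exists, and $\Gamma(q)=0$. For $q\le t\le q_0$ we have $J(t)\le0$, and hence
$$b^2(1-t)^2\xi_*''(t)\le\frac{t-r^2}{z(t)}\le1 .$$
For $t\ge q_0$, the bound $b^2(1-t)^2\xi_*''(t)\le1$ follows from the monotonicity of $\chi_0/(1-t)$. Below $q$, the function $\chi$ is constant and $\xi_*''$ is increasing. So $\Gamma'\le0$ throughout, and Lemma 1 applies again.

The formula for $\bar\chi$ restates $\Gamma(q)=0$. By (4), $-1/(2\bar\chi)$ is a supergradient of the concave function $r^2\mapsto\varphi_b$, which gives the derivative. Finally, case (F) holds for all large $b$, locally uniformly in $r<1$. ∎

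### 4.3 The parity machine with two hidden units

**Theorem 4.** *For the two-unit parity machine,*
$$a_c(\tau)=\frac{\pi^2}8\max(1,\tau),$$
*and the student generalizes at every larger load. As $\Delta=\lambda^2/a_c-1$ decreases to $0$ at fixed $\tau$, the limiting error obeys*
$$\tfrac12-\epsilon\simeq\frac{2\sqrt2}{3\pi^2}\,\Delta^{3/2}\quad(0\le\tau<1),\qquad \tfrac12-\epsilon\simeq\frac2{\pi^2}\,\Delta^2\quad(\tau=1).$$

*Proof.* The coefficient of $t^{2j}$ in $\arcsin^2t$ is $4^j/\big(2j^2\binom{2j}j\big)\le1/j$. Hence
$$\arcsin^2t\le-\ln(1-t^2)\le2\ell(t).\tag{13}$$
All three expressions are asymptotic to $t^2$ at $0$, so $\lambda_B^2=\pi^2/8=1/\xi_*''(0)$.

For $\tau\le1$, the lower bound on $a_c$ is Theorem 3(b). Now let $\tau>1$ and $\lambda b<\lambda_B^2$. Then $b<\lambda_B$, and Theorem 2, applied with $\lambda=b$, gives $\Phi_b(0)=b/2$. The paths $q_k\equiv r_k^2$, together with (3) and (13), give
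$$V(r)-V(0)\le\Big(\frac1{4b}-\frac{2\lambda}{\pi^2}\Big)\sum_k\ln(1-r_k^2)<0\qquad(r\ne0).$$

For the upper bound, Lemma 4 shows that $\bar\chi\to\min(b,\lambda_B)$ as $r\to0$. Thus
$$\frac d{dr}V(r\mathbf 1)=r\Big[\frac\lambda{\lambda_B^2}-\frac1{\min(b,\lambda_B)}+o(1)\Big].$$
This is positive for small $r$ whenever $\lambda^2>\lambda_B^2\max(1,\tau)$.

We turn to the exponents. Let $\tau<1$, so that $b\ge b_1$ for some $b_1>\lambda_B$. At $r=0$, case (F) holds with $q_0=0$, and $m_b(\delta)=-\chi_0'(\delta)$ for small $\delta$. This tends to $0$ with $\delta$, because $\xi_*'''(0)=0$. Lemma 3 therefore shows that all maximizers tend to $0$ as $\Delta\downarrow0$.

The function $s\mapsto u(\sqrt s)$ is strictly concave on $[0,\frac12]$. So $\xi(r)\le\xi_*(\rho)$ for small $r$, with equality only if $|r_1|=|r_2|$. By (9), every maximizer has $|r_1|=|r_2|=\rho>0$, and stationarity gives
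$$\lambda^2=\frac{\rho^2\,\xi_*''(q_0)}{\xi_*'(\rho)^2}.$$
From $\arcsin^2t=t^2+t^4/3+O(t^6)$ we get $\rho^2\simeq\frac43q_0^3$ and $\Delta\simeq2q_0^2$. Since $\frac12-\epsilon\simeq2\rho^2/\pi^2$, the first law follows.

For $\tau=1$, the maximizers in Theorem 2 tend to $0$ and solve $\lambda^2\xi_*'(t_*)=t_*/(1-t_*)$. This gives $t_*\simeq\Delta$ and the second law. ∎

### 4.4 The simple perceptron

**Theorem 5.** *Let $K=1$. For $\lambda>0$, let $q\in(1/\sqrt2,1)$ be the unique solution of*
$$\lambda^2=\frac\pi2\,\frac{(2q^2-1)(1+2q)}{q(1+q)\sqrt{1-q^2}},\qquad\text{and put}\qquad \tau_*^2=\frac{(2q^2-1)(1+2q)}{(1+q)^3}.\tag{14}$$
*For every $0\le\tau\le\tau_*$,*
$$\epsilon\to\frac1\pi\arccos\sqrt{2q-1/q}.$$
*For $\tau>\tau_*$ the solution is RS, and the limiting error increases strictly with $\tau$.*

*Proof.* It suffices to consider $r\ge0$. The function $J$ is now strictly decreasing, so the number $q$ of Lemma 4 is continuous and increasing in $r$. The derivative $V'(r)$ has the sign of
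$$\frac{4\lambda^2}{\pi^2}-\frac{r^2(1-r^2)}{\bar\chi^2}=\frac{4\lambda^2}{\pi^2}-r^2\Big[u'(q)+\frac{1-q}{\bar\chi^2}\Big].\tag{15}$$
The last fraction equals $qu'(q)/(1+q)$ in case (F) and $1/[b^2(1-q)]$ in case (RS). Both increase with $q$, and they agree where the two cases meet. So (15) decreases strictly from a positive value to $-\infty$, and $V$ has a unique maximizer.

In case (F), inserting $r^2=2q-1/q$ shows that (15) vanishes exactly when the first equation in (14) holds. At this solution, the condition $b(1-q)\ge\chi_0(q)$ for case (F) reads $\tau\le\tau_*$.

In case (RS), at fixed $r$, the value $q$ increases strictly with $b$. So does $\bar\chi^2=(q-r^2)/u'(q)$, whose derivative in $q$ has the sign of $z(q)-(q-r^2)>0$. By (15), the maximizer increases strictly with $b$ until case (F) is reached. ∎

### 4.5 Large training sets

**Theorem 6.** *Let $B$ be any Boolean function that depends on all its arguments. Fix $\tau\geq 0$, and let $\lambda\to\infty$ after the limit (1). Then $\epsilon\simeq c(\tau)/\lambda^2$, where*
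$$c(\tau)=\begin{cases}\dfrac{3\sqrt6}8,&0\le\tau\le\sqrt{3/8},\\[3mm] \dfrac\tau2+\dfrac{1+\sqrt{1+8\tau^2}}{8\tau},&\tau\ge\sqrt{3/8}.\end{cases}$$

*Proof.* By the first inequality in (3), which holds for every $B$, we may take $r_k=\cos\theta_k\ge0$. Let $\theta=\max_k\theta_k$.

*The scale of the angles.* All $I_k$ are positive, so $v-\xi(r)\ge c\theta$. By (2), (6) and (8),
$$V(r)\le\lambda v-c\lambda\theta+C\sqrt\theta+\frac{\ln\theta}b,\qquad V(\cos(\lambda^{-2})\,\mathbf 1)\ge\lambda v-\frac C\lambda+\frac{\ln\sin\lambda^{-2}}b .$$
A maximizer therefore satisfies
$$c\lambda^2\theta\le C+C\sqrt{\lambda^2\theta}+\tau\ln(\lambda^2\theta)+o(1).$$
Hence $\theta=O(\lambda^{-2})$.

*Decoupling of the hidden units.* For $q_k\ge r_k^2$ we have $1-u(q_k)=O(\theta)$. The two sides of (2) then agree up to a factor $1+O(\theta)$. By (5) and (8), nearly optimal paths have $\int_0^b[v-\xi(q)]\,dy\le C\sqrt\theta$. Consequently, with $A_k=KI_k$,
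$$V(r)=\lambda v+\frac1K\sum_kU_{A_k}(\theta_k)+O(\lambda\theta^2+\theta^{3/2}).$$
Here
$$U_A(\theta)=-\frac2\pi\lambda A\theta+\varphi_b^A(\cos\theta),$$
and $\varphi_b^A$ belongs to $\xi_*=Au$. The error term is $O(\lambda^{-3})$. Each $U_A$ is unimodal, by the proof of Theorem 5 with $(\lambda,b)$ replaced by $\sqrt A\,(\lambda,b)$.

*A single unit.* Put $\vartheta=\lambda^2\theta$ and $\kappa=\sin^2\theta/(1-q)$, with $q$ as in Lemma 4. Then
$$\frac{\sin^2\theta}{\bar\chi^2}=\frac{\kappa}{\kappa-1}\,Au'(q),\qquad u'(q)\simeq\frac{\sqrt{2\kappa}}{\pi\theta}.$$
In case (F), $\kappa\to3$. In case (RS), the equation $J(q)=0$ becomes
$$(\kappa-1)\sqrt\kappa=\frac{\sqrt2A\vartheta}{\pi\tau^2}.\tag{16}$$
So the limit of $\kappa$ is the smaller of $3$ and the root of (16); for $\tau=0$ it is $3$. Locally uniformly in $\vartheta>0$,
$$\frac{d}{d\vartheta}\,\lambda U_A\to-\frac{2A}\pi+\Big[\frac{\sqrt2A}{\pi\vartheta}\,\frac{\kappa^{3/2}}{\kappa-1}\Big]^{1/2}.$$

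The function $\kappa^{3/2}/(\kappa-1)$ decreases on $(1,3]$, so this limit is strictly decreasing in $\vartheta$. It vanishes at
$$\frac{A\vartheta}\pi=\frac{\kappa^{3/2}}{2\sqrt2\,(\kappa-1)}.$$
By (16), at this point $\kappa=3$ if $\tau^2\le3/8$, and $2\tau^2(\kappa-1)^2=\kappa$ otherwise. In both cases the right side equals $c(\tau)$.

The error term above is $o(1/\lambda)$ and each $U_{A_k}$ is unimodal. Every maximizer of $V$ therefore has $\lambda^2\theta_k\to\pi c(\tau)/A_k$. Finally,
$$\epsilon\simeq\sum_k\frac{I_k\theta_k}\pi\simeq\frac{c(\tau)}{\lambda^2}.\qquad ∎$$

## 5 When is training with noise useful?

**For the perceptron, and at large loads, it is not useful.** Suppose that the RS solution is continued below $\tau_*$. Then $q$ passes $q_0$, and $\bar\chi^2=(q-r^2)/u'(q)$ decreases again. The RS overlap thus has a maximum exactly where $b^2(1-q)^2u''(q)=1$, which is the de Almeida–Thouless line. The true overlap stays at that maximum down to zero temperature. At strong noise, the whole gain that RS predicts over minimum-error learning is an artefact of the ansatz.

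The value $T_t=1$ used in [1] lies outside our limit, but the numbers are close. The optimal ratio $0.60524$ found there compares with $\sqrt{3/8}\approx0.612$. For $\alpha=5$, inserting $\lambda^2=5\tanh^2\frac12$ in (14) gives $\tau_*\approx0.32$. This lies between the onset of RSB ($0.27$) and the optimum ($0.35$) reported in [1]. The closeness of those two temperatures is consistent with Theorem 5, where they coincide.

**At a first-order Aha transition, it is useful.** By Theorem 3(c), every symmetric machine with $n\ge3$ has an interval of loads in which the matched student generalizes, while every minimizer of the training error only guesses. This includes all parity machines with $K\ge3$.

The proof shows why. Suppose that a mismatched student were at its own threshold at $\lambda_B$. Reweighting the monomials of $\xi$ would then give a student who detects the teacher where Lemma 2 forbids it. A pure tensor has only one monomial and allows no such reweighting, in agreement with [10].

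## 6 Conclusions

For strong output noise we have replaced the replica calculation of [1] by a proof. We have also extended it to arbitrary Boolean functions, all student temperatures and RSB of any order.

For symmetric machines the Aha effect occurs at every temperature exactly when $n\ge2$, but its position depends on the machine. For $n\ge3$ only the matched temperature attains the Bayes threshold. For the two-unit parity machine every lower temperature attains it too, and the critical exponent changes from $2$ to $3/2$. At large loads the minimum-error student of any architecture has error $(3\sqrt6/8)/(\alpha\eta^2)$, and no temperature does better.

All these statements concern the limit (1). At fixed noise a gain from a positive temperature may remain for the perceptron, and its size is open. So is the size of the delay in Theorem 3(c), which Theorem 1 characterizes only variationally.
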